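\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\VF}{\mathrm{VF}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\trop}{trop}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

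\begin{document}

\title{Hecke Operators and Motivic Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\C((z))$. We construct a motivic measure on $K_0(\Var_K)[1/\L]$ with values in a graded ring of modular symbols, and we show that the Adams operations defined by symmetric powers act on the graded pieces through Hecke operators. It follows that a variety whose symbol pairs non-trivially with a newform of weight $2$ has an irrational motivic zeta function. This applies to the generic cubic threefold, for which the form is the newform of level $11$.
\end{abstract}

\maketitle

\section{Introduction}

Given a field $k$, we write $K_0(\Var_k)$ for the Grothendieck ring of $k$-varieties and $\L$ for the class of the affine line. A ring homomorphism with source $K_0(\Var_k)$ is called a \emph{motivic measure}. Kapranov \cite{Ka} attached to a quasi-projective variety $X$ the series
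$$\zeta_X(t):=\sum_{n=0}^\infty[\Sym^nX]\,t^n.$$
We call it \emph{rational} if its product with some polynomial of constant term $1$ is a polynomial. The \emph{Adams operations} are the additive maps $\psi^n$ defined by
$$t\frac{d}{dt}\log\zeta_X(t)=\sum_{n=1}^\infty\psi^n(X)\,t^n.$$
If $k=\F_q$, counting points turns $\psi^n(X)$ into $|X(\F_{q^n})|$. Rationality of $\zeta_X(t)$ would mean that the linear recurrence satisfied by these numbers has a counterpart in the Grothendieck ring.

Kapranov established rationality for smooth curves with a rational point. Larsen and Lunts showed that it fails for complex surfaces of non-negative Kodaira dimension \cite{LL1,LL2}, and there are now unirational examples as well \cite[\S14]{HB}. These results are proved modulo $\L$. In \cite{LL3}, Larsen and Lunts used Galois representations modulo infinitely many primes to find a K3 surface over $\Q$ whose zeta function remains irrational when $\L$ is inverted, contrary to a conjecture of Denef and Loeser \cite{DL}.

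One would like to know what takes the place of the linear recurrence, and why curves are exceptional. In this paper we answer both questions in a quotient of the Grothendieck ring of $K:=\C((z))$. In that quotient the Adams operations are given by Hecke operators for the groups $\GL_j$, and for a curve only $\GL_1$ intervenes.

More precisely, we construct a motivic measure
$$\beta\colon K_0(\Var_K)[1/\L]\to\cR=\bigoplus_{j\ge0}\cR_j$$
whose image spans $\cR$ over $\Q$. Here $\cR_0=\Q$, and for $j\ge1$, $\cR_j$ is the sum over all levels of the spaces of antisymmetric modular symbols for $\GL_j$ studied by Kontsevich, Pestun, and Tschinkel \cite{KPT}. It carries Hecke operators $T_n$. Our main theorem provides linear operators $\Psi_n$ on $\cR$ such that for every $K$-variety $X$,
$$\beta(\psi^n(X))=\Psi_n(\beta(X))$$
whenever $n$ is prime to a certain integer depending on $X$. These operators do not lower degrees, and their diagonal blocks on $\cR_j$, $j\ge1$, are given by
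\begin{equation}
\label{dirichlet}
\sum_{n=1}^\infty\frac{\Psi_n}{n^{s+1}}=\frac{1}{\zeta(s)\zeta(s-1)\cdots\zeta(s-j+2)}\sum_{n=1}^\infty\frac{T_n}{n^s},
\end{equation}
where $\zeta(s)$ is the Riemann zeta function. For $j=1$ the denominator is empty and the action of $T_n$ at each level is periodic in $n$, in agreement with Kapranov's theorem. For $j=2$ we get $\Psi_p=p(T_p-1)$ for primes $p$. Since the coefficients of a cusp form satisfy no linear recurrence, this leads to a criterion for irrationality.

Here is an example. A smooth cubic threefold resembles a curve in many ways. Its middle cohomology is a Tate twist of the $H^1$ of an abelian variety, and the class of its symmetric square is given by a short formula involving the surface of lines \cite{GS}. Let $X$ be the cubic threefold
\begin{equation}
\label{klein}
x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+z\,x_4^2x_0=0.
\end{equation}
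We show that for a suitable linear form $\phi$ on $\cR$,
\begin{equation}
\label{eleven}
\phi\Bigl(\log\prod_{m=1}^\infty\beta(\zeta_X(t^m))\Bigr)=-5\,t\prod_{n=1}^\infty(1-t^n)^2(1-t^{11n})^2.
\end{equation}
(For a surface, the product on the left would be G\"ottsche's generating series for the Hilbert schemes of points \cite{Go} at $\L=1$; it is also the series used in \cite{LL3}.) We deduce that $\zeta_X(t)$ is irrational over $K_0(\Var_{\Q(z)})[1/\L]$, and that the generic cubic threefold has irrational zeta function over its field of definition. We do not settle the case of cubic threefolds over an algebraically closed field. Our measure cannot do so, because for any given variety it reduces to the Euler characteristic after a finite extension of $K$.

To explain the method, suppose that a cyclic group $G$ acts on a non-singular complex projective variety. Each character $a$ of $G$ determines an element $y_a\in\cR_1$. We integrate the product $\prod(1+y_a)$, taken over the tangent weights, along the fixed locus with respect to Euler characteristic. The part of top degree is the antisymmetric form of the birational invariant of \cite{KPT}. The whole expression is not a birational invariant, but it is additive, and it therefore makes sense for singular varieties such as symmetric powers. It is also local at the fixed points. This reduces the computation of $\beta(\zeta_X(t))$ to a universal problem about the symmetric powers of a torus $T$ acting on itself. An effective $0$-cycle on $T$ can be stabilized by any finite subgroup of $T$. Sorting cycles by stabilizer produces a sum over the sublattices of the character lattice, and this sum is a Hecke operator.

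In \S2, we introduce the rings of symbols. In \S3, we use Bittner's method \cite{Bi} to define the measure and its local version for varieties with group action. Hecke operators and their relation to cusp forms are the subject of \S4, and the computation of symmetric powers is carried out in \S5. In \S6, we pass from group actions to varieties over $K$ by means of the motivic volume of Hrushovski and Kazhdan \cite{HK}. The main theorem and its consequences are proved in \S7.

\section{Rings of symbols}

For an abelian group $A$, let $\cR(A)=\bigoplus_j\cR_j(A)$ be the commutative graded $\Q$-algebra with a generator $y_a$ of degree $1$ for each $a\in A$ and with relations
\begin{equation}
\label{rel}
y_{-a}=-y_a,\qquad y_ay_b=y_ay_{b-a}+y_{a-b}y_b.
\end{equation}
Given the first relation, the second says that $y_ay_b+y_by_c+y_cy_a=0$ whenever $a+b+c=0$. We have $y_0=0$ and $y_a^2=0$, so $\cR(A)$ is finite-dimensional if $A$ is finite. A homomorphism $\rho\colon A\to A'$ induces a ring homomorphism $\rho_*\colon\cR(A)\to\cR(A')$. We put $\cR:=\cR(\Q/\Z)$.

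Attach to a monomial $y_{a_1}\cdots y_{a_j}$ the subgroup of $A$ generated by $a_1,\ldots,a_j$. The relations (\ref{rel}), multiplied by any monomial, involve only terms with the same subgroup. Thus
$$\cR(A)=\bigoplus_B\cR[B],$$
where $B$ ranges over finitely generated subgroups of $A$ and the summand $\cR[B]=\bigoplus_j\cR_j[B]$ depends only on $B$. For any subgroup $B$, we may therefore regard $\cR(B)$ as a subring of $\cR(A)$. The projection $\pi_B\colon\cR(A)\to\cR(B)$ is the ring homomorphism which kills $y_a$ for $a\notin B$. If $B$ is the character group of a non-trivial finite abelian group $G$ and $j\geq 1$, then $\cR_j[B]$ is the space $\mathcal{M}_j^-(G)\otimes\Q$ of \cite{KPT}.

\begin{lem}
\label{identity}
For all $a_1,\ldots,a_r\in A$, we have
$$\sum_{i=1}^ry_{a_i}\prod_{k=1}^r(1+y_{a_k-a_i})=\prod_{k=1}^r(1+y_{a_k})-1.$$
\end{lem}

\begin{proof}
The case $r=1$ is clear. Assume the identity for $r$ elements, adjoin one more element $b$, and put $P_i:=\prod_{k\le r}(1+y_{a_k-a_i})$. Applied to the elements $a_k-b$, the induction hypothesis gives
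$$\prod_{k\le r}(1+y_{a_k-b})=1+\sum_{i\le r}y_{a_i-b}P_i.$$
The left hand side for $a_1,\ldots,a_r,b$ is therefore
$$y_b+\sum_{i\le r}(y_{a_i}+y_{a_i}y_{b-a_i}+y_{a_i-b}y_b)P_i=y_b+(1+y_b)\sum_{i\le r}y_{a_i}P_i,$$
and we conclude by using the induction hypothesis again.
\end{proof}

If $D$ is a diagonalizable group with character group $A$ and $W$ is a representation of $D$ with weights $a_1,\ldots,a_d$, we define
$$x(W):=\prod_{i=1}^d(1+y_{a_i})\in\cR(A).$$
Note that $x(W)=1$ if $D$ is finite and $W$ is the regular representation, since $(1+y_a)(1+y_{-a})=1$, and $y_a=0$ when $a=-a$.

\section{Local symbols}

In \S\S3--5, we work over $\C$. Let $D$ be a diagonalizable group with character group $A$. By a \emph{$D$-variety} we mean an invariant locally closed subvariety of the projective space of a representation of $D$. If $Y$ is a $D$-variety, $K_0^D(\Var/Y)$ is the group generated by equivariant morphisms $Z\to Y$ of $D$-varieties, subject to the cut-and-paste relations for invariant closed subvarieties of $Z$. A bijective equivariant morphism over $Y$ induces an equality of classes, since the characteristic is zero. We write $\chi$ for the Euler characteristic and $\int f\,d\chi$ for the integral of a constructible function.

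\begin{prop}
For each fixed point $y\in Y^D$, there is a unique homomorphism $s_y\colon K_0^D(\Var/Y)\to\cR(A)$ such that
\begin{equation}
\label{local}
s_y(X\to Y)=\int_{p\in X_y^D}x(T_pX)\,d\chi
\end{equation}
whenever $X$ is non-singular and $X\to Y$ is proper, with fiber $X_y$ over $y$.
\end{prop}

\begin{proof}
The group $K_0^D(\Var/Y)$ is generated by the classes of such $X$, with relations $[\emptyset]=0$ and $[X']-[E]=[X]-[Z]$, where $X'$ is the blow-up of $X$ along a non-singular invariant closed subvariety $Z$ and $E$ is the exceptional divisor. This is Bittner's presentation \cite[\S\S5,~7]{Bi}. Her proof rests on resolution of singularities and weak factorization, and it applies to any $D$ because both can be performed equivariantly (see \cite[Theorem~0.3.1]{AKMW} and \cite{AT}).

It suffices to check the blow-up relation over each point $p\in Z^D$. Let $a_1,\ldots,a_r$ be the weights of the normal space $N$ at $p$. The fixed locus in $\bbP(N)$ is the union of the projectivized weight spaces, and the Euler characteristic of each is the multiplicity of its weight. Along the one of weight $a_i$, the non-zero tangent weights of $E$ are the non-zero weights of $T_pZ$ and the non-zero $a_k-a_i$, while $X'$ has the additional weight $a_i$. The contribution of $[X']-[E]$ over $p$ is thus
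$$x(T_pZ)\sum_{i=1}^ry_{a_i}\prod_{k=1}^r(1+y_{a_k-a_i}),$$
which equals $x(T_pX)-x(T_pZ)$ by Lemma~\ref{identity}.
\end{proof}

We write $s_y(Z)$ when the morphism to $Y$ is understood; in particular, $s_y(Y)$ refers to the identity of $Y$. When $Y$ is a point, we write $\beta(Z)$ instead.

\begin{prop}
\label{rules}
Let $\alpha\in K_0^D(\Var/Y)$ and $y\in Y^D$.
\begin{enumerate}
\item The function $y\mapsto s_y(\alpha)$ is constructible on $Y^D$. If $g\colon Y\to Y'$ is proper and equivariant and $y'$ is a fixed point, then $s_{y'}(g_*\alpha)$ is the integral of this function over $g^{-1}(y')^D$.
\item If $g\colon Y'\to Y$ is \'etale and equivariant and $y'$ is a fixed point over $y$, then $s_{y'}(g^*\alpha)=s_y(\alpha)$.
\item For external products, $s_{(y,y')}(\alpha\times\alpha')=s_y(\alpha)s_{y'}(\alpha')$.
\item Suppose $D$ is a torus and $D'\to D$ is a homomorphism of diagonalizable groups, inducing $\rho$ on characters. Then the symbol of $\alpha$ at $y$ with respect to $D'$ is $\rho_*s_y(\alpha)$.
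\item If $\Gamma\subset D$ is the annihilator of a subgroup $B\subset A$, and $\alpha^\Gamma$ is obtained from $\alpha$ by taking $\Gamma$-fixed loci, then $s_y(\alpha^\Gamma)=\pi_Bs_y(\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
All statements are additive in $\alpha$, so we may assume (\ref{local}) applies. Then (1) is Fubini's theorem for $\chi$, and (2) and (3) are immediate. For (4), the torus $D$ acts on $X_y^{D'}$ preserving the integrand, so the integral can be restricted to $X_y^D$. For (5), $X^\Gamma$ is non-singular and proper over $Y$, and its tangent weights at a fixed point of $D$ are those weights of $X$ which lie in $B$.
\end{proof}

In particular, $\beta$ is a ring homomorphism. If $D$ acts on $\A^1\subset\bbP^1$ through the character $a$, then $\beta(\bbP^1)=(1+y_a)+(1+y_{-a})=2$. Thus $\beta(\Gm)=0$, and $\beta(W)=1$ for every representation $W$. On the other hand, a variety without fixed points can have a non-zero local symbol. If $W$ has weights $a_1,\ldots,a_j$, then (3) gives
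\begin{equation}
\label{torus}
s_0(\Gm^j\hookrightarrow W)=y_{a_1}\cdots y_{a_j}.
\end{equation}

\begin{lem}
\label{free}
Let $Z$ be a $D\times\Gm$-variety on which $\Gm$ has no fixed points, and let $Z\to Y$ be $D$-equivariant and $\Gm$-invariant. Then $s_y(Z)=0$ for all $y\in Y^D$.
\end{lem}

\begin{proof}
By Noetherian induction, we may replace $Z$ by any non-empty invariant open subset. We may therefore assume that $Z$ is affine and that $D$ permutes its components transitively. The $\Z$-graded ring $\cO(Z)$ is generated by finitely many non-zero homogeneous $D$-eigenfunctions, not all of degree $0$. None of them vanishes on a component, so we may invert them all. Some monomial $u$ in these functions and their inverses has positive degree dividing all their degrees, and then $\cO(Z)=\cO(Z)_0[u,u^{-1}]$. Hence $Z\cong Z'\times\Gm$ over $Y$, with $D$ acting on $\Gm$ through a character, and $s_y(Z)=s_y(Z')\beta(\Gm)=0$.
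\end{proof}

\begin{lem}
\label{norm}
Let $Y$ be any quasi-projective variety, and let a group $G$ of prime order $l$ permute the factors of $Y^l$ cyclically. Then $s_{(y,\ldots,y)}(Y^l)=1$ for all $y\in Y$.
\end{lem}

\begin{proof}
For $Z\to Y$, put $\nu(Z):=s_{(y,\ldots,y)}(Z^l\to Y^l)$. If $Z_1$ is closed in $Z$ with complement $Z_2$, then $[Z^l]-[Z_1^l]-[Z_2^l]$ is a sum of induced classes $[G\times W]$. These have symbol $0$, as one sees by reducing to the case that $W$ is non-singular and proper over $Y^l$. So $\nu$ is additive. If $Z$ is non-singular and proper over $Y$, the tangent spaces to $Z^l$ along the diagonal are multiples of the regular representation, so $\nu(Z)=\chi(Z_y)$. The same formula therefore holds for all $Z$, including $Z=Y$.
\end{proof}

\section{Hecke operators}

Let $M$ be a lattice of rank $j\ge1$. For $a\in M$, let $H_a$ be the function on the dual space $M_\Q^\vee$ which is $1$ where $a$ is positive and $0$ elsewhere. Let $\cF$ be the $\Q$-algebra generated by the $H_a$, two functions being identified if they agree outside a finite union of hyperplanes. Let $\cF_{<j}$ be the span of the products of fewer than $j$ of the $H_a$. Filtrations of this kind were introduced by Varchenko and Gelfand \cite{VG}.

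For $a\neq0$ we have $H_a+H_{-a}=1$ and $H_aH_{-a}=0$, and for non-zero $a,b,c$ with sum $0$ we have
$$H_aH_b+H_bH_c+H_cH_a=H_a+H_b+H_c-1.$$
Consequently, there is a linear map
$$h\colon\cR_j(M)\to\cF/\cF_{<j},\qquad h(y_{a_1}\cdots y_{a_j})=H_{a_1}\cdots H_{a_j}.$$
The next lemma is a version of the description of symbols by cones in \cite[\S4]{KPT}.

\begin{lem}
\label{cones}
For every sublattice $L\subset M$ of finite index, $h$ restricts to an isomorphism $h_L\colon\cR_j[L]\to\cF/\cF_{<j}$.
\end{lem}

\begin{proof}
We consider toric varieties for the torus $T$ with character lattice $L$. A maximal cone $\tau$ of a non-singular complete fan is defined by inequalities $a_i\ge0$, where $a_1,\ldots,a_j$ is a basis of $L$. Put $y_\tau:=y_{a_1}\cdots y_{a_j}$. Every $g\in\cF$ is constant on the interiors of the maximal cones of some non-singular projective fan, and we set
$$v(g):=\sum_\tau g(\tau)\,y_\tau.$$
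Any two such fans have a common refinement of the same kind. To see that $v$ is well-defined, it is thus enough to show that $y_\tau=\sum y_{\tau'}$, where $\tau'$ ranges over the maximal cones of a refinement which lie in $\tau$. These cones define a toric variety proper over the affine space attached to $\tau$. By (\ref{torus}) and parts (1) and (2) of Proposition~\ref{rules}, both sides compute the symbol of $T$ at the origin of this affine space.

A product of fewer than $j$ functions $H_a$ is invariant under translation along a rational line. We can compute $v$ on it using the fan of a product with $\bbP^1$, and the terms then cancel in pairs. So $v$ factors through $\cF/\cF_{<j}$. Clearly $hv$ is the identity. As $\cR_j[L]$ is spanned by the monomials attached to bases of $L$, $vh_L$ is the identity as well.
\end{proof}

Now let $M=\Z^j$ with standard basis $e_1,\ldots,e_j$, and put
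$$\sigma_L:=h_L^{-1}(H_{e_1}\cdots H_{e_j})\in\cR_j[L].$$

\begin{defn}
Given $a_1,\ldots,a_j\in A$, let $\rho\colon\Z^j\to A$ send $e_i$ to $a_i$. The Hecke operator $T_n$ on $\cR_j(A)$ is defined by
$$T_n(y_{a_1}\cdots y_{a_j}):=\sum_{[\Z^j:L]=n}\rho_*\sigma_L.$$
\end{defn}

For any basis $m_1,\ldots,m_j$ of $\Z^j$, the value assigned to $y_{\rho(m_1)}\cdots y_{\rho(m_j)}$ is $\sum_L\rho_*h_L^{-1}h(y_{m_1}\cdots y_{m_j})$, by transport of structure. Each defining relation of $\cR_j(A)$ is the image under some $\rho_*$ of a relation among such monomials in $\cR_j[\Z^j]$, so $T_n$ is well-defined. For finite $A$ and primes not dividing $|A|$, these operators appear in \cite{KPT}. If $n$ is prime to $|A|$, then $\rho(L)=\rho(\Z^j)$, so $T_n$ preserves each summand $\cR_j[B]$ of $\cR_j(A)$.

For $j=1$, we have $T_ny_a=y_{na}$. For $j=2$, we recover a formula of Merel, whose description by convex hulls is due to Borisov and Gunnells \cite{BG}.

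\begin{lem}
\label{merel}
For $u,v\in A$,
$$T_n(y_uy_v)=\sum_{\substack{ad-bc=n\\ a>b\ge0,\ d>c\ge0}}y_{au+cv}\,y_{bu+dv}.$$
\end{lem}

\begin{proof}
Consider the convex hull of the non-zero points of $L$ in the closed first quadrant. Let $m_0,\ldots,m_r$ be the points of $L$ on its bounded edges, in order, starting on the ray through $e_1$. Consecutive points form a basis of $L$. The set of $i$ for which a given linear form is positive on $m_i$ is an initial or a final segment, so
$$\sum_{i=1}^rH_{m_{i-1}}H_{m_i}=H_{e_1}H_{e_2}+\sum_{i=1}^{r-1}H_{m_i}.$$
Hence $\sigma_L=\sum_iy_{m_{i-1}}y_{m_i}$. If $L$ has index $n$, then $m_{i-1}=(a,c)$ and $m_i=(b,d)$ satisfy the stated conditions. Conversely, two vectors satisfying these conditions span a lattice $L$ of index $n$. The linear form equal to $1$ on both has positive coefficients and is integral on $L$, so they are consecutive points on a bounded edge.
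\end{proof}

Let $f=\sum a_nq^n$ be a newform of weight $2$ for $\Gamma_1(N)$. We recall the following facts from \cite{Man,Me}. For $u,v$ generating $\Z/N\Z$, the Manin symbol $[u,v]$ is the class of the path from $g0$ to $g\infty$, where $g\in\SL_2(\Z)$ has bottom row congruent to $(u,v)$. These classes span the first homology of $X_1(N)$ relative to the cusps, and
$$[u,v]=[-u,-v]=-[v,-u],\qquad[u,v]+[v,w]+[w,u]=0\ \text{ if }u+v+w=0.$$
Complex conjugation $\iota$ sends $[u,v]$ to $[-u,v]$ and commutes with the Hecke operators. For every $n$, the $n$th Hecke operator is given on Manin symbols by the sum in Lemma~\ref{merel}, omitting the pairs which do not generate $\Z/N\Z$ \cite[Theorem~2 and Proposition~20]{Me}.

It follows that
$$\phi_f(y_{u/N}\,y_{v/N}):=\int_{[u,v]-[-u,v]}f(q)\,\frac{dq}q$$
defines a $\C$-valued linear form on $\cR_2[\frac1N\Z/\Z]$. We extend it by zero to all other summands $\cR_j[B]$ of $\cR$.

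\begin{prop}
\label{forms}
The form $\phi_f$ is non-zero. We have $\phi_f(T_n\alpha)=a_n\phi_f(\alpha)$ in each of the following cases:
\begin{enumerate}
\item $\alpha\in\cR_2[\frac1N\Z/\Z]$ and $n$ is arbitrary;
\item $\alpha\in\cR_2(\frac1{N'}\Z/\Z)$ and $n$ is prime to $N'$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\phi_f=0$, the holomorphic differential attached to $f$ is cohomologous to its pullback by $\iota$, which is antiholomorphic. This is impossible. Case (1) follows from Lemma~\ref{merel} and the facts just recalled. Case (2) follows from case (1), since $T_n$ preserves the summands.
\end{proof}

\section{Symmetric powers}

Let $T=\Gm^j$ act on $V=\A^j$ with weights $e_1,\ldots,e_j\in M=\Z^j$, and identify $T$ with the open orbit. We write $o$ for the cycle supported at the origin in any symmetric power of a representation. Define
$$Z(e_1,\ldots,e_j):=\sum_{n=0}^\infty s_o(\Sym^nT\to\Sym^nV)\,t^n\in1+t\,\cR(M)[[t]].$$
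For elements $a_1,\ldots,a_j$ of any abelian group, $Z(a_1,\ldots,a_j)$ denotes the image of this series under $e_i\mapsto a_i$. It is symmetric in the $a_i$. For $j=0$, it is $(1-t)^{-1}$.

We will often use the fact that the addition map $\prod_i\Sym^{n_i}X\to\Sym^{\sum n_i}X$ is finite, and is \'etale on the open set of tuples of cycles with disjoint supports.

\begin{lem}
\label{linear}
If $W$ is a representation of $D$ with weights $a_1,\ldots,a_d$, then
$$\sum_{n=0}^\infty s_o(\Sym^nW)\,t^n=\prod_{I\subset\{1,\ldots,d\}}Z((a_i)_{i\in I}).$$
\end{lem}

\begin{proof}
Let $T_I\subset W$ be the set of vectors whose non-zero coordinates are those indexed by $I$, and let $W_I$ be its closure. Then $\Sym^nW$ is the disjoint union of the bijective images of the varieties $\prod_I\Sym^{n_I}T_I$ with $\sum n_I=n$. The map $\prod_I\Sym^{n_I}W_I\to\Sym^nW$ is finite and has a single point over $o$. The lemma now follows from parts (1), (3), and (4) of Proposition~\ref{rules}.
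\end{proof}

\begin{lem}
\label{valuation}
We have
$$Z(a,b,\ldots)=Z(a,b-a,\ldots)\,Z(a-b,b,\ldots),\qquad Z(a,\ldots)\,Z(-a,\ldots)=1.$$
\end{lem}

\begin{proof}
We may assume that the arguments are $e_1,\ldots,e_j$. Let $X$ be a non-singular quasi-projective toric variety for $T$, with a proper equivariant map to a representation $W$ having no zero weight. Let $p_1,\ldots,p_r$ be its fixed points, $U_i\cong\A^j$ the invariant chart at $p_i$, and $\mathbf{a}_i$ the tuple of weights of $U_i$. The fixed points of $\Sym^nX$ are the cycles $\sum n_ip_i$, and they all lie over $o\in\Sym^nW$. The map $\prod\Sym^{n_i}U_i\to\Sym^nX$ is \'etale at $(n_ip_i)_i$, and the inverse image of $\Sym^nT$ is $\prod\Sym^{n_i}T$. By Proposition~\ref{rules},
$$\sum_{n=0}^\infty s_o(\Sym^nT\to\Sym^nW)\,t^n=\prod_{i=1}^rZ(\mathbf{a}_i).$$
For the first identity, take for $X$ the blow-up of $W=V$ along $0\times\A^{j-2}$. For the second, take $X=\bbP^1\times\A^{j-1}$ and $W=\A^{j-1}$. In that case the first factor of $T$ acts trivially on $W$ and has no fixed points on $\Sym^nT$ for $n\ge1$, so the left hand side is $1$ by Lemma~\ref{free}.
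\end{proof}

Thus $\log Z$ respects the relations (\ref{rel}), which justifies the following definition.

\begin{defn}
The linear operators $\Psi_n$ on $\cR(A)$ are defined by
$$\sum_{n=1}^\infty\Psi_n(y_{a_1}\cdots y_{a_j})\,t^n:=t\frac d{dt}\log Z(a_1,\ldots,a_j).$$
\end{defn}

They commute with all maps $\rho_*$, and $\Psi_n(1)=1$. We now come to the key computation. For $j\ge1$, define integers $b_j(m)$ by
$$\sum_{m=1}^\infty b_j(m)m^{-s}=\prod_{i=0}^{j-2}\zeta(s-i)^{-1}.$$

\begin{prop}
\label{key}
For $j\ge1$ and $\alpha\in\cR_j(A)$,
$$\Psi_n(\alpha)\equiv n\sum_{m\mid n}b_j(m)\,T_{n/m}(\alpha)$$
modulo terms of degree at least $j+2$.
\end{prop}

\begin{proof}
Write $Z:=Z(e_1,\ldots,e_j)$. Let $L\subset M$ be a subgroup and $\Gamma\subset T$ its annihilator. By Proposition~\ref{rules}(5),
\begin{equation}
\label{project}
\pi_LZ=\sum_{n=0}^\infty s_o\bigl((\Sym^nT)^\Gamma\to\Sym^nV\bigr)\,t^n.
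\end{equation}
If $L$ has rank less than $j$, then $\Gamma$ is infinite and fixes no non-zero cycle on $T$, so $\pi_LZ=1$. Therefore $Z-1$ has components only in the $\cR[L]$ with $L$ of finite index. In particular it has no terms of degree less than $j$, and $Z$ and $\log Z$ have the same component of degree $j$. We write this component as $\sum_Lz_L$, with $z_L\in\cR_j[L][[t]]$. Only finitely many $L$ contribute to each power of $t$.

We compute $h(z_L)$ by means of attracting sets. Let $E(W)\in\Z[u]$ denote the Hodge--Deligne polynomial of a variety $W$ with the second variable set equal to $1$. Thus $E(\A^1)=u$, and $E(W)$ takes the value $\chi(W)$ at $u=1$. Put $Y:=\Sym^nV$; its only $T$-fixed point is $o$. For a cocharacter $\xi$ of $T$, let $Y_\xi$ be the set of $y\in Y$ with $\lim_{\lambda\to0}\xi(\lambda)y=o$. We claim that for every $T$-variety $X$ over $Y$, the coefficient of $(u-1)^j$ in $E(X\times_YY_\xi)$, as a function of $\xi$, defines an element of $\cF$ whose class modulo $\cF_{<j}$ is the image under $h$ of the degree $j$ part of $s_o(X)$.

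By additivity, we may assume that $X$ is non-singular and proper over $Y$. For $\xi$ outside finitely many hyperplanes, $\xi$ and $T$ have the same fixed locus in $X$, and by properness $X\times_YY_\xi$ is the set of points of $X$ which have a limit. By \cite{BB}, it is a disjoint union of affine bundles over the components $F$ of $X^T$, the rank being the number of tangent weights on which $\xi$ is positive. So
$$E(X\times_YY_\xi)=\sum_FE(F)\prod_a\bigl(1+(u-1)H_a(\xi)\bigr),$$
where $a$ ranges over the tangent weights along $F$. Expanding in powers of $u-1$ proves the claim.

Suppose now that $L$ has finite index $q$. As $\Gamma$ acts freely on $T$, the variety $X=(\Sym^nT)^\Gamma$ is empty unless $n=kq$, and in that case it is the bijective image of $\Sym^k(T/\Gamma)$. For $k\ge1$, the fiber product $X\times_YY_\xi$ is all of $X$ if every coordinate of $\xi$ is positive, and is empty otherwise. Moreover,
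$$\sum_{k=0}^\infty E(\Sym^k(T/\Gamma))\,t^k=\exp\sum_{k=1}^\infty\frac{(u^k-1)^j}k\,t^k\equiv1+(u-1)^j\sum_{k=1}^\infty k^{j-1}t^k$$
modulo $(u-1)^{j+1}$. Applying the claim to (\ref{project}), we obtain
\begin{equation}
\label{system}
\sum_{L'\subset L}h(z_{L'})=H_{e_1}\cdots H_{e_j}\sum_{k=1}^\infty k^{j-1}t^{k[M:L]}.
\end{equation}

For each power of $t$, the equations (\ref{system}) have at most one finitely supported solution, as one sees by considering a lattice of largest index at which two solutions differ. The number of sublattices of given index in a lattice of rank $j$ has Dirichlet series $\zeta(s)\zeta(s-1)\cdots\zeta(s-j+1)$, and the product of this series with $\sum b_j(m)m^{-s}$ is $\sum k^{j-1}k^{-s}$. The solution is therefore
$$h(z_L)=H_{e_1}\cdots H_{e_j}\sum_{m=1}^\infty b_j(m)\,t^{m[M:L]}.$$
By Lemma~\ref{cones}, $z_L=\sigma_L\sum_mb_j(m)t^{m[M:L]}$. Summing over $L$ gives the proposition modulo terms of degree at least $j+1$.

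Finally, the automorphism $-1$ of $M$ acts on $\cR_i(M)$ by $(-1)^i$, and by Lemma~\ref{valuation} it multiplies $\log Z$ by $(-1)^j$. So $\log Z$ has no component of degree $j+1$.
\end{proof}

If $G$ is a finite abelian group and $X$ is a $G$-variety, then $G$ acts on each $\Sym^nX$. We may thus regard $\zeta_X(t)$ and $\psi^n(X)$ as having coefficients in $K_0^G(\Var/\mathrm{pt})$.

\begin{thm}
\label{equivariant}
If $n$ is prime to $|G|$, then $\beta(\psi^n(X))=\Psi_n(\beta(X))$. If $|G|$ is a prime dividing $n$, then
$$\beta(\psi^n(X))=\Psi_n(\beta(X))+\chi(X\setminus X^G).$$
\end{thm}

\begin{proof}
All terms are additive in $X$, so we may assume that $X$ is non-singular and projective. By Proposition~\ref{rules}(1), $\beta(\Sym^nX)$ is the integral of $s_c(\Sym^nX)$ over the invariant cycles $c$. Such a cycle is uniquely a sum $\sum m_OO$ over orbits $O\in X/G$. Put
$$g_O(t):=\sum_{m=0}^\infty s_{mO}(\Sym^{m|O|}X)\,t^{m|O|}.$$
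Its coefficients are constructible functions of $O$. Distinct orbits are disjoint, so by parts (2) and (3) of Proposition~\ref{rules}, the symbol at $c$ is the product of the symbols at the cycles $m_OO$.

In a variety of Euler characteristic $e$, the space of effective cycles having exactly $k_m$ points of multiplicity $m$ for each $m\geq 1$ has Euler characteristic $e(e-1)\cdots(e-\sum k_m+1)/\prod k_m!$. Modulo any fixed power of $t$, we can stratify $X/G$ so that $|O|$ and $g_O$ are constant on each stratum. By the multinomial theorem, a stratum of Euler characteristic $e$ contributes the factor $g_O(t)^e$ to $\beta(\zeta_X(t))$. Thus
$$\log\beta(\zeta_X(t))=\int_{O\in X/G}\log g_O(t)\,d\chi.$$

If $O=\{p\}$ is a fixed point, there is an equivariant \'etale map from an invariant neighborhood $U$ of $p$ to $T_pX$ sending $p$ to $0$. The induced map $\Sym^mU\to\Sym^mT_pX$ is \'etale at $mp$, since it is an isomorphism on completed local rings. By Lemma~\ref{linear} and the definition of $\Psi_n$,
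$$t\frac d{dt}\log g_O(t)=\sum_{n=1}^\infty\Psi_n(x(T_pX))\,t^n.$$
The integral of this series over $X^G$ is $\sum\Psi_n(\beta(X))t^n$.

For any other orbit, $\log g_O(t)$ is a series in $t^{|O|}$, so it contributes nothing when $n$ is prime to $|G|$. If $|G|=l$ is prime and $O=Gp$ is free, the map
$$\prod_{g\in G}\Sym^mX\to\Sym^{ml}X,\qquad(c_g)\mapsto\sum_ggc_g,$$
is equivariant for the permutation action on the source, and it is \'etale at $(mp,\ldots,mp)$. By Lemma~\ref{norm}, $g_O(t)=(1-t^l)^{-1}$, which gives the second formula.
\end{proof}

\section{The motivic volume}

Let $\bar K$ be the field of Puiseux series, $R$ its valuation ring, and $\hat\mu=\varprojlim\mu_N$ the Galois group of $\bar K$ over $K=\C((z))$. We identify the character group of $\hat\mu$ with $\Q/\Z$. The ring $K_0^{\hat\mu}(\Var_\C)$ is the direct limit of the rings $K_0^{\mu_N}(\Var/\mathrm{pt})$, modulo the relations $[W]=\L^{\dim W}$ for representations $W$. As $\beta(W)=1$, the construction of \S3 gives a ring homomorphism $\beta\colon K_0^{\hat\mu}(\Var_\C)\to\cR$.

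Let $K_0(\VF_K)$ be the Grothendieck ring of semi-algebraic sets over $K$, taken up to semi-algebraic bijection. It receives a homomorphism from $K_0(\Var_K)$ sending $X$ to $X(\bar K)$. If $\cX$ is a quasi-projective $R$-scheme with a continuous semilinear $\hat\mu$-action and $W$ is an invariant subvariety of its special fiber, the \emph{tube} $]W[_\cX$ is the semi-algebraic set of points of $\cX(R)$ which reduce to points of $W$. Let $\trop\colon(\bar K^\times)^d\to\Q^d$ be the coordinatewise valuation. We use the following results; see also \cite[\S3]{NS}.
\begin{enumerate}
\item[(a)] The group $K_0(\VF_K)$ is generated by the sets $]W[_\cX\times\trop^{-1}(\Delta)$, where $\cX$ is smooth over $R$, $d\ge0$, and $\Delta\subset\Q^d$ is a Boolean combination of rational polyhedra \cite[Theorem~8.8 and Corollary~10.3]{HK}.
\item[(b)] There is a ring homomorphism $\Vol\colon K_0(\VF_K)\to K_0^{\hat\mu}(\Var_\C)$ which sends $]W[_\cX$ to $[W]$ when $\cX$ is smooth, and sends $\trop^{-1}(\Delta)$ to an integer multiple of $(\L-1)^d$ (\cite{HK}; see \cite[Theorem~2.5.1]{NP}).
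\item[(c)] If $S$ is a semi-algebraic subset of $\Gm^d\times Y$ for a $K$-variety $Y$, then $\Vol(S)$ is an integral linear combination of the volumes of finitely many fibers of the map $S\to\Q^d$ induced by $\trop$ \cite[Theorem~3.1.3]{NP}.
\end{enumerate}

\begin{defn}
For a semi-algebraic set $S$ over $K$, we put $\beta(S):=\beta(\Vol(S))$. For a $K$-variety $X$, we put $\beta(X):=\beta(X(\bar K))$.
\end{defn}

Since $\Vol(\L)=\L$, we have $\beta(\L)=1$, so $\beta$ is a motivic measure which extends to $K_0(\Var_K)[1/\L]$.

By quantifier elimination, symmetric powers of semi-algebraic sets are semi-algebraic, and a semi-algebraic bijection induces one on symmetric powers. So $\zeta_S(t)$ and the additive operations $\psi^n$ are defined on $K_0(\VF_K)$, compatibly with those on $K_0(\Var_K)$.

\begin{lem}
\label{tube}
If $\cX$ is smooth and $S={]W[_\cX}$, then $\Vol(\Sym^nS)=[\Sym^nW]$.
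\end{lem}

\begin{proof}
The scheme $\cX$ comes from a smooth scheme over $R_N:=\C[[z^{1/N}]]$ with a semilinear $\mu_N$-action, for some $N$. Call a reduced quasi-projective $R_N$-scheme with such an action \emph{locally trivial} if, \'etale locally along its special fiber and forgetting the action, it is the base change of a complex variety. The relative symmetric power $\Sym^n\cX$ is locally trivial, the local models being products of symmetric powers of affine spaces. As $\cX^n\to\Sym^n\cX$ is finite and surjective, $\Sym^nS$ is the tube of $\Sym^nW$. It is therefore enough to prove that $\Vol(]U[_\cY)=[U]$ for every locally trivial $\cY$ and every invariant subvariety $U$ of its special fiber.

We use induction on the dimension of the special fiber. Let $\cY'\to\cY$ be Temkin's resolution \cite[Theorem~1.2.1]{Te}, which is projective, is an isomorphism over the regular locus, and is functorial for regular morphisms. Let $\cZ\subset\cY$ be the singular locus and $\cZ'$ its inverse image, with their reduced structures. By functoriality, the action lifts to $\cY'$, and \'etale locally along the special fiber all these schemes come by base change from the resolution of a complex variety. So $\cY'$ is smooth along its special fiber, and $\cZ$ and $\cZ'$ are locally trivial of smaller dimension. If $U'$ is the inverse image of $U$, the valuative criterion gives a semi-algebraic bijection
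$$]U'[_{\cY'}\ \setminus\ ]U'\cap\cZ'[_{\cZ'}\ \longrightarrow\ ]U[_\cY\ \setminus\ ]U\cap\cZ[_\cZ.$$
By (b) and the induction hypothesis,
$$\Vol(]U[_\cY)=[U']-[U'\cap\cZ']+[U\cap\cZ]=[U].\qedhere$$
\end{proof}

\begin{lem}
\label{tropical}
If $S={]W[_\cX}\times\trop^{-1}(\Delta)$ is as in \textup{(a)} with $d\ge1$, then $\beta(\Sym^nS)=0$ for all $n\ge1$.
\end{lem}

\begin{proof}
For $\gamma\in\Delta$, the fiber $S_\gamma$ is the tube of $W\times\Gm^d$ in a smooth $R$-scheme, where $\hat\mu$ acts on $\Gm^d$ by translations. For $m\ge1$, translation by a factor of $\Gm^d$ defines a $\Gm$-action without fixed points on $\Sym^m(W\times\Gm^d)$, commuting with $\hat\mu$. By Lemmas~\ref{tube} and~\ref{free}, $\beta(\Sym^mS_\gamma)=0$.

Order $\Q^d$ lexicographically. Then $\Sym^nS$ is in semi-algebraic bijection with the disjoint union, over all sequences of positive integers $n_1,\ldots,n_r$ with sum $n$, of the sets of tuples $(c_1,\ldots,c_r)$ such that $c_i\in\Sym^{n_i}S_{\gamma_i}$ for some $\gamma_1<\cdots<\gamma_r$. Multiplying together the $\Gm^d$-coordinates of the points of $c_i$ gives a point of $\Gm^d$ with valuation $n_i\gamma_i$. Applying (c) to the graph of the resulting map to $\Gm^{dr}$, we see that $\beta(\Sym^nS)$ is a linear combination of products $\prod_i\beta(\Sym^{n_i}S_{\gamma_i})$, all of which vanish.
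\end{proof}

\section{The main theorem}

We can now compare the Adams operations with the Hecke operators for arbitrary varieties over $K$.

\begin{thm}
\label{main}
The image of the motivic measure $\beta\colon K_0(\Var_K)[1/\L]\to\cR$ spans $\cR$. For every $K$-variety $X$, there exists $N\ge1$ such that
$$\beta(\psi^n(X))=\Psi_n(\beta(X))$$
for all $n$ prime to $N$. Here $\Psi_n(1)=1$, and for $j\ge1$ the restriction of $\Psi_n$ to $\cR_j$ is given, modulo terms of degree at least $j+2$, by \textup{(\ref{dirichlet})}.
\end{thm}

\begin{proof}
The description of $\Psi_n$ is Proposition~\ref{key}. The classes in $K_0(\VF_K)$ which satisfy the displayed identity for all $n$ prime to some $N$ form a subgroup, so it suffices to consider the generators in (a). For $d\ge1$, both sides vanish by Lemma~\ref{tropical}. For a tube, the identity follows from Lemma~\ref{tube} and Theorem~\ref{equivariant}.

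For $0<a<N$, the plane curve $x_0^N+x_1^N=z^ax_2^N$ has a smooth model over $R$ whose special fiber is the Fermat curve. The group $\hat\mu$ fixes exactly the $N$ points with $x_2=0$, all with the same weight $\pm a/N$. The measure of the curve is thus $N(1\pm y_{a/N})$. These elements generate $\cR$ as a $\Q$-algebra.
\end{proof}

In particular, for every newform $f$ of weight $2$, some product of two curves satisfies the hypothesis of the next theorem.

\begin{thm}
\label{irrational}
Let $X$ be a variety over a subfield $k\subset K$. If $\phi_f(\beta(X_K))\neq0$ for some newform $f$ of weight $2$, then $\zeta_X(t)$ is irrational in $K_0(\Var_k)[1/\L][[t]]$.
\end{thm}

\begin{proof}
We may assume $k=K$. Write $f=\sum a_nq^n$ and define $c_n$ by
\begin{equation}
\label{cn}
a_n=\sum_{m\mid n}c_m.
\end{equation}
Choose $N$ as in Theorem~\ref{main}, divisible by the level of $f$, and such that $\beta(X)\in\cR(\frac1N\Z/\Z)$. By Proposition~\ref{key}, only the degree $2$ part of $\beta(X)$ contributes to the degree $2$ part of $\Psi_n(\beta(X))$. As $b_2$ is the M\"obius function, Proposition~\ref{forms} gives
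\begin{equation}
\label{coefficients}
\phi_f(\beta(\psi^n(X)))=nc_n\,\phi_f(\beta(X))
\end{equation}
for $n$ prime to $N$.

Suppose that $B(t)\zeta_X(t)=A(t)$ for polynomials $A$ and $B$ with $B(0)=1$. Then $A(0)=1$, and $A(t)B(t)\sum\psi^n(X)t^n$ is a polynomial. So the sequence $\beta(\psi^n(X))$ lies in a finite-dimensional subalgebra of $\cR$ and satisfies a linear recurrence over it. By the Cayley--Hamilton theorem, it satisfies a linear recurrence over $\Q$. By (\ref{coefficients}), the same is true of the sequence $nc_n$, $n\equiv1\pmod N$.

The $nc_n$ are integers in a number field, and all their conjugates grow polynomially. Their coordinates in an integral basis are therefore linear recurrence sequences of integers with polynomial growth. By the theorems of Fatou and Kronecker, the non-zero characteristic roots of such a sequence are roots of unity. Hence there exist a multiple $N'$ of $N$ and a polynomial $P$ such that $nc_n=P(n)$ for all large $n\equiv1\pmod{N'}$.

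For primes $p\equiv1\pmod{N'}$, we have $c_p=a_p-1=O(\sqrt p)$. So $\deg P\le1$, and $c_n$ is bounded for $n\equiv1\pmod{N'}$. But for the same primes,
$$c_{p^2}=a_{p^2}-a_p=a_p^2-p-a_p=c_p(c_p+1)-p,$$
which is then unbounded. This is a contradiction.
\end{proof}

\begin{thm}
\label{cubic}
Let $X\subset\bbP^4$ be defined over a subfield $k\subset K$ by a cubic form with coefficients in $\C[[z]]$ which is congruent to \textup{(\ref{klein})} modulo $z^2$. Then $X$ is non-singular, \textup{(\ref{eleven})} holds for a linear form $\phi\colon\cR\to\Q$, and $\zeta_X(t)$ is irrational in $K_0(\Var_k)[1/\L][[t]]$.
\end{thm}

\begin{proof}
Let $f=q\prod(1-q^n)^2(1-q^{11n})^2$ be the newform of level $11$. Its character is trivial, so for $u,v\in\F_{11}^\times$ we can write $\phi_f(y_{u/11}\,y_{v/11})=\varphi(v/u)$. The relations (\ref{rel}) give $\varphi(1/r)=\varphi(r)=-\varphi(-r)$ and $\varphi(1)=\varphi(2)=0$. Thus $\varphi$ vanishes at $\pm1,\pm2,\pm5$, and $\varphi(3)=\varphi(4)$. As $\phi_f\neq0$, we have $\varphi(3)\neq0$, and we set $\phi:=\phi_f/\varphi(3)$.

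Put
$$(w_0,\ldots,w_4):=(0,-1,1,-3,5),\qquad x_i':=z^{w_i/11}x_i.$$
After multiplication by $z^{-1/11}$, the equation of $X$ becomes
$$\sum_{i\in\Z/5\Z}x_i'^{\,2}x_{i+1}'+O(z^{6/11})=0.$$
This defines a smooth projective model $\cX$ over $R$ whose special fiber $W$ is the Klein cubic, and $X(\bar K)={]W[_\cX}$. The group $\hat\mu$ acts on $W$ through $\mu_{11}$, with weights $w_i$ on the coordinates, up to an overall sign which does not affect symbols of degree $2$.

The $w_i$ are distinct modulo $11$, so the fixed points are the five coordinate points. The tangent hyperplane at the $i$th one is $x_{i+1}'=0$, so the tangent weights there are $w_{i+2}-w_i$, $w_{i+3}-w_i$, and $w_{i+4}-w_i$. Since $3w_i=(-2)^i-1$ and $(-2)^5\equiv1\pmod{11}$, these are congruent to $(-2)^i$ times $1$, $-3$, and $5$. As $-5/3=2$ in $\F_{11}$,
$$\phi(\beta(X))=5\,\frac{\varphi(-3)+\varphi(5)+\varphi(2)}{\varphi(3)}=-5.$$
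Irrationality follows from Theorem~\ref{irrational}.

By Lemma~\ref{tube} and both parts of Theorem~\ref{equivariant}, $\beta(\psi^n(X))$ and $\Psi_n(\beta(X))$ differ by a rational number for every $n$. By Proposition~\ref{forms}(1), formula (\ref{coefficients}) therefore holds for every $n$. Thus
$$\phi(\log\beta(\zeta_X(t)))=-5\sum_{n=1}^\infty c_nt^n,$$
and (\ref{eleven}) follows from (\ref{cn}).
\end{proof}

\begin{cor}
Let $X$ be the generic cubic threefold, defined over the field $k$ generated over $\C$ by its $35$ coefficients. Then $\zeta_X(t)$ is irrational in $K_0(\Var_k)[1/\L][[t]]$.
\end{cor}

\begin{proof}
The field $K$ has infinite transcendence degree over $\C$, so there is a cubic form congruent to (\ref{klein}) modulo $z^2$ whose coefficients are algebraically independent over $\C$. They define an embedding $k\subset K$ to which Theorem~\ref{cubic} applies.
\end{proof}

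\end{document}
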